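\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Maximally Entangled Photon Pairs of Any Dimension from Parametric Down-Conversion in Media with Three-Dimensional Inhomogeneous Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We develop a theory of spontaneous parametric down-conversion in media whose nonlinearity varies in all three dimensions, and solve its design problem in closed form. For narrowband paraxial photons, the attainable spatial states are exactly those in which the relative coordinate of the pair carries no orbital angular momentum (OAM). As a special case, we consider a crystal whose domain walls follow the wavefronts of a focused beam. Such a crystal is found to emit a state that is exactly maximally entangled in any prescribed dimension $d$, with no population in other spatial modes. For equal signal and idler wavenumbers we determine all attainable maximally entangled states with anticorrelated OAM and one radial mode per OAM value. A purely longitudinal profile reaches them with fidelity at most $4/d$, whatever the pump. The customary target built from modes of zero radial index cannot be emitted by any profile when $d\ge5$, and we give its optimal fidelity. The exact solution occupies an unbounded medium. In a finite crystal its infidelity can be made exponentially small in the length, at a fixed cost in pair rate.
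\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Photon pairs from spontaneous parametric down-conversion (SPDC) are naturally entangled in orbital angular momentum (OAM) \cite{Mair}. They populate infinitely many spatial modes with unequal weights, whereas most protocols call for $d$ pairs of modes with equal weights. The usual remedy is to filter the light after it has been generated \cite{Concentration}. There is therefore considerable interest in producing the desired state at the source.

Di Giuseppe {\it et al.} \cite{DiGiuseppe} showed that, in a medium with a longitudinal nonlinearity profile $\chi^{(2)}(z)$, the two-photon state function is the pump spectrum multiplied by the Fourier transform of that profile. They proposed this as a means of weighting the signal and idler modes at will. Domain engineering has since made such profiles practical \cite{Domain}, and poling has been extended to transverse \cite{Holograms} and fully three-dimensional \cite{ThreeD} patterns.

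These tools have been applied to maximal entanglement in several ways. Shaped pumps \cite{Kovlakov}, shaped pumps combined with longitudinal profiles \cite{Bernecker24}, and numerically optimized volume holograms \cite{Rozenberg} give maximally entangled states within a selected set of modes. Karan {\it et al.} \cite{Karan} avoid this selection and obtain approximately flat OAM spectra, but leave the radial modes unresolved. Most recently, Bernecker {\it et al.} \cite{Bernecker26} gave a construction for arbitrary $d$ that relies on modal postselection. They stress the global fidelity, evaluated over all spatial modes, which is $0.62$ for one of their four-dimensional states and tends to fall as $d$ grows.

In this paper, we extend the formalism of Ref.~\cite{DiGiuseppe} to an arbitrary distribution $\chi^{(2)}(\bm\rho,z)$, and find the highest global fidelity attainable for every target state. We then exhibit maximally entangled OAM states, in every dimension, for which this fidelity is exactly unity, together with the crystal that emits them. To our knowledge no such source has been described. We also show that these states are the only ones of their kind, and that they remain accessible in a crystal of finite length. The work is entirely theoretical.

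\section{Theory}

Our model is that of first-order perturbation theory with a monochromatic classical pump. The signal and idler are paraxial, are distinguished by polarization, and propagate without walk-off in a medium whose linear properties are uniform. Their frequencies are fixed by narrow filters, as in Ref.~\cite{Bernecker24}; the permissible bandwidth is estimated in Sec.~\ref{sec:band}. As usual, we retain only the quasi-phase-matched Fourier order of the poling pattern. Its amplitude and phase are set by the local duty cycle and displacement of the domains, so that $\chi^{(2)}$ may be treated as a complex function. Within this model no further approximation is made unless stated.

\subsection{State Generation in Three-Dimensional Media}

Let $k_{\rm s}$ and $k_{\rm i}$ be the signal and idler wavenumbers, and define
\begin{equation}
k_{\rm c}=k_{\rm s}+k_{\rm i},\qquad \mu=k_{\rm s}k_{\rm i}/k_{\rm c}.
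\end{equation}
The pump field $E_{\rm p}$ and the nonlinearity enter only through the source function
\begin{equation}\label{source}
S(\bm\rho,z)=\chi^{(2)}(\bm\rho,z)\,E_{\rm p}(\bm\rho,z)\,e^{-ik_{\rm c}z},
\end{equation}
which we take to be square integrable. Up to a constant factor, the state function is
\begin{equation}\label{Phi}
\Phi({\bf q}_{\rm s},{\bf q}_{\rm i})=\int\frac{d\bm\rho\,dz}{(2\pi)^2}\,S(\bm\rho,z)
\exp\left[-i({\bf q}_{\rm s}+{\bf q}_{\rm i})\cdot\bm\rho
+iz\left(\frac{q_{\rm s}^2}{2k_{\rm s}}+\frac{q_{\rm i}^2}{2k_{\rm i}}\right)\right],
\end{equation}
where ${\bf q}_{\rm s}$ and ${\bf q}_{\rm i}$ are transverse wave vectors. When $\chi^{(2)}$ depends on $z$ alone, this is the paraxial form of the state function of Ref.~\cite{DiGiuseppe}. When it is free to vary in three dimensions, every $S$ can be produced with a plane-wave pump.

The pair rate is proportional to $\|\Phi\|^2$. For a normalized target $\Psi$, the global fidelity is
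\begin{equation}
F=|\langle\Psi|\Phi\rangle|^2/\|\Phi\|^2,
\end{equation}
with the norm taken over all spatial modes of both photons.

\subsubsection{Attainable States}

For any two-photon state $\Psi$, consider the amplitude for finding both photons at the same point after free propagation,
\begin{equation}\label{R}
({\cal R}\Psi)(\bm\rho,z)=\int\frac{d{\bf q}_{\rm s}\,d{\bf q}_{\rm i}}{(2\pi)^2}\,\Psi({\bf q}_{\rm s},{\bf q}_{\rm i})
\exp\left[i({\bf q}_{\rm s}+{\bf q}_{\rm i})\cdot\bm\rho
-iz\left(\frac{q_{\rm s}^2}{2k_{\rm s}}+\frac{q_{\rm i}^2}{2k_{\rm i}}\right)\right].
\end{equation}
Equation~(\ref{Phi}) then reads $\Phi={\cal R}^\dagger S$. We introduce the centroid and relative wave vectors
\begin{equation}
{\bf q}_{\rm c}={\bf q}_{\rm s}+{\bf q}_{\rm i},\qquad
{\bf q}_{\rm r}=(k_{\rm i}{\bf q}_{\rm s}-k_{\rm s}{\bf q}_{\rm i})/k_{\rm c}.
\end{equation}
This change of variables has unit Jacobian, and turns the coefficient of $z$ into $q_{\rm c}^2/2k_{\rm c}+q_{\rm r}^2/2\mu$.

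Let $\Pi$ denote the average over the direction of ${\bf q}_{\rm r}$ at fixed ${\bf q}_{\rm c}$. It is the orthogonal projector onto states for which the relative OAM, $L_{\rm r}$, vanishes. With $t=q_{\rm r}^2/2\mu$, the angular integration in Eq.~(\ref{R}) gives
\begin{equation}
({\cal R}\Psi)(\bm\rho,z)=\frac{\mu}{2\pi}\int d{\bf q}_{\rm c}\int_0^\infty dt\,
(\Pi\Psi)({\bf q}_{\rm c},t)\,
e^{i{\bf q}_{\rm c}\cdot\bm\rho-i(t+q_{\rm c}^2/2k_{\rm c})z}.
\end{equation}
After a shift of $t$ this is a three-dimensional Fourier integral. Plancherel's theorem yields
\begin{equation}
\|{\cal R}\Psi\|^2=2\pi\mu^2\int d{\bf q}_{\rm c}\,dt\,|\Pi\Psi|^2=\mu\,\|\Pi\Psi\|^2,
\end{equation}
first for smooth, rapidly decreasing $\Psi$ and then by continuity for all $\Psi$. Hence
\begin{equation}\label{isometry}
{\cal R}^\dagger{\cal R}=\mu\,\Pi,\qquad {\cal R}={\cal R}\Pi .
\end{equation}
For equal wavenumbers this identity is known in the theory of the Schr\"odinger equation, where it underlies the sharp Strichartz inequality \cite{Strichartz}.

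Its consequence for SPDC is a complete description of the emitted states. Every $\Phi={\cal R}^\dagger S$ satisfies $\Pi\Phi=\Phi$. Conversely, any $\Phi$ with this property is produced by $S={\cal R}\Phi/\mu$. Thus {\it a state is attainable if and only if its relative OAM is zero}. The vanishing of the relative OAM was noted for azimuthally symmetric down-conversion in Ref.~\cite{Feng}. We see that it survives arbitrary structuring of the pump and the crystal, and that it is the only constraint.

\subsubsection{Optimal Nonlinearity Profile}

Since $\langle\Psi|\Phi\rangle=\langle\Pi\Psi|\Phi\rangle$, the highest fidelity over all pumps and all nonlinearity profiles is
\begin{equation}\label{Fmax}
F_{\max}=\|\Pi\Psi\|^2 .
\end{equation}
It is reached by the matched source $S={\cal R}\Psi$, which emits $\mu\Pi\Psi$. Equation~(\ref{isometry}) also gives $\|\Phi\|^2\le\mu\|S\|^2$, with equality for the matched source. This source therefore has the highest possible rate for a given $\|S\|$.

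The optimum is stable. Suppose that $S_\infty$ emits $\mu\Psi$ and that some other source $S$ is built instead. The quantity $\sqrt{1-F}$ is the distance from $\Psi$ to the complex line through $\Phi={\cal R}^\dagger S$, so that
\begin{equation}\label{stability}
\sqrt{1-F}\le\|\Psi-\Phi/\mu\|\le\|S-S_\infty\|/\sqrt\mu .
\end{equation}

\subsection{Mode Operators}

We now express $L_{\rm r}$ in terms of Laguerre--Gauss (LG) modes, using the operator description of paraxial beams \cite{Nienhuis}. The signal and idler modes are given a common Rayleigh range $z_R$ and a focus at $z=0$. For the signal we define
\begin{equation}
a_x=\frac{1}{\sqrt2}\left(\sqrt{\frac{k_{\rm s}}{z_R}}\,x+\sqrt{\frac{z_R}{k_{\rm s}}}\,\partial_x\right),
\qquad a_\pm=\frac{a_x\mp ia_y}{\sqrt2},
\end{equation}
with $a_y$ defined analogously. The idler operators $b_\pm$ are defined in the same way with $k_{\rm i}$. These operators change the transverse mode of a photon, not the number of photons. The state
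\begin{equation}
|j,m\rangle=\frac{(a_+^\dagger)^j(a_-^\dagger)^m}{\sqrt{j!\,m!}}\,|0,0\rangle
\end{equation}
is the LG mode with OAM $\ell=j-m$, radial index $p=\min(j,m)$, and order $j+m$.

The centroid and relative coordinates have the ladder operators
\begin{equation}\label{cr}
c_\pm=\frac{\sqrt{k_{\rm s}}\,a_\pm+\sqrt{k_{\rm i}}\,b_\pm}{\sqrt{k_{\rm c}}},\qquad
r_\pm=\frac{\sqrt{k_{\rm i}}\,a_\pm-\sqrt{k_{\rm s}}\,b_\pm}{\sqrt{k_{\rm c}}}.
\end{equation}
A transformation of this beam-splitter type is also used in Ref.~\cite{Jinushi}. Substitution into $L_{\rm r}=r_+^\dagger r_+-r_-^\dagger r_-$ gives
\begin{equation}\label{Lr}
k_{\rm c}L_{\rm r}=k_{\rm i}L_{\rm s}+k_{\rm s}L_{\rm i}-\sqrt{k_{\rm s}k_{\rm i}}\,(J_++J_-),
\end{equation}
where $L_{\rm s}$ and $L_{\rm i}$ are the OAM of the two photons and
\begin{equation}\label{J}
J_+=a_+^\dagger b_+-a_-b_-^\dagger,\qquad J_-=a_+b_+^\dagger-a_-^\dagger b_- .
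\end{equation}
The operator $J_\pm$ changes the signal OAM by $\pm1$ and the idler OAM by $\mp1$.

\subsection{Maximal Entanglement from a Single Crystal}

From here on we take $k_{\rm s}=k_{\rm i}=k$, except in Sec.~\ref{sec:unequal}. In Type-II SPDC this can be arranged exactly by choosing the two frequencies so that $n_{\rm s}\omega_{\rm s}=n_{\rm i}\omega_{\rm i}$, where $n_{\rm s}$ and $n_{\rm i}$ are the refractive indices. The poling period absorbs the remaining mismatch $k_{\rm p}-2k$.

\subsubsection{Complete Mode Groups}

Consider the unnormalized state that pairs all $n+1$ modes of order $n$,
\begin{equation}\label{Gn}
|G_n\rangle=\sum_{j=0}^n|j,n-j\rangle_{\rm s}\,|n-j,j\rangle_{\rm i}
=\frac{1}{n!}\,(a_+^\dagger b_-^\dagger+a_-^\dagger b_+^\dagger)^n|0\rangle ,
\end{equation}
where $|0\rangle$ has both photons in the fundamental mode. By Eq.~(\ref{cr}),
\begin{equation}
a_+^\dagger b_-^\dagger+a_-^\dagger b_+^\dagger=c_+^\dagger c_-^\dagger-r_+^\dagger r_-^\dagger ,
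\end{equation}
and a binomial expansion gives
\begin{equation}\label{Gcr}
|G_n\rangle=\sum_{p=0}^n(-1)^{n-p}\,|p,p\rangle_{\rm c}\,|n-p,n-p\rangle_{\rm r}.
\end{equation}
Every term has $L_{\rm r}=0$. It follows that {\it both of the states}
\begin{equation}\label{targets}
|\Psi^{(1)}\rangle=\frac{|G_n\rangle}{\sqrt{n+1}},\qquad
|\Psi^{(2)}\rangle=\frac{|G_n\rangle+i|G_{n-1}\rangle}{\sqrt{2n+1}}
\end{equation}
{\it can be emitted with global fidelity $F=1$}.

The first is maximally entangled in dimension $d=n+1$, which may be any positive integer, and contains $\ell=-n,-n+2,\dots,n$. The second, defined for $n\ge1$, is maximally entangled in dimension $d=2n+1$. It contains every OAM value from $-n$ to $n$, each in the single radial mode $p=\lfloor(n-|\ell|)/2\rfloor$. Its OAM spectrum is therefore exactly rectangular. The factor $i$ is chosen for later convenience, and any other phase is also attainable.

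The states $G_n$ are familiar as the degenerate blocks in the Schmidt decomposition of a double-Gaussian state function \cite{Miatto}. There they occur all together, with geometrically decreasing weights, and a single block can be obtained only by postselection. The crystal that we now describe emits just the chosen blocks.

\subsubsection{Nonlinearity Profile}

Let $w_0^2=2z_R/k$ and $w^2(z)=w_0^2(1+z^2/z_R^2)$, and let
\begin{equation}
\vartheta(z)=2\arctan(z/z_R)
\end{equation}
be twice the Gouy angle. The matched source is found in Appendix~\ref{app:source} to be
\begin{equation}\label{RG}
({\cal R}G_n)(\bm\rho,z)=\frac{2}{\pi w^2(z)}\,f_n\!\left(\frac{4\rho^2}{w^2(z)}\right)
\exp\left[\frac{ikz\rho^2}{z^2+z_R^2}-i(n+1)\vartheta(z)\right],
\end{equation}
where
\begin{equation}\label{fn}
f_n(\xi)=e^{-\xi/2}\sum_{p=0}^n(-1)^pL_p(\xi)
\end{equation}
and $L_p$ is a Laguerre polynomial. For a plane-wave pump, the real susceptibility whose phase-matched order produces $\Psi^{(1)}$ is thus
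\begin{equation}\label{crystal}
\chi^{(2)}(\bm\rho,z)\propto\frac{1}{w^2(z)}\,f_n\!\left(\frac{4\rho^2}{w^2(z)}\right)
\cos\left[(k_{\rm p}-2k)z-\frac{kz\rho^2}{z^2+z_R^2}+(n+1)\vartheta(z)\right].
\end{equation}
The sum of two such gratings, in quadrature, produces $\Psi^{(2)}$.

Each factor in Eq.~(\ref{crystal}) has a simple role. The envelope is the total intensity of the modes of order $n$. The curvature of the domain walls supplies the wavefront curvature of the pair. The last term is a chirp that phase matches one total mode order, in the manner of the Gouy phase matching discussed in Ref.~\cite{Gouy}.

\subsubsection{Uniqueness}

The choice of complete mode groups is forced. Consider any finite sum
\begin{equation}\label{class}
\Psi=\sum_\ell u_\ell\otimes v_\ell ,
\end{equation}
in which $u_\ell$ has OAM $\ell$, $v_\ell$ has OAM $-\ell$, and all nonzero terms have the same norm. The radial profiles and the phases are arbitrary. We prove the following in Appendix~\ref{app:unique}.

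{\it The state in Eq.~(\ref{class}) is attainable if and only if its even-$\ell$ part and its odd-$\ell$ part are each either zero or a multiple of some $G_n$. The two parts may have different waists and focal planes.}

In particular, the radial indices in $\Psi^{(2)}$ are the only ones that give a pure, maximally entangled state on the consecutive values $-n\le\ell\le n$ with anticorrelated OAM.

\subsubsection{Unequal Wavenumbers}\label{sec:unequal}

Both states in Eq.~(\ref{targets}) are annihilated by $L_{\rm s}+L_{\rm i}$ and by $J_++J_-$. If $k_{\rm s}\ne k_{\rm i}$, Eq.~(\ref{Lr}) therefore gives $L_{\rm r}\Psi=-\delta L_{\rm s}\Psi$, with $\delta=(k_{\rm s}-k_{\rm i})/k_{\rm c}$. The eigenvalues of $L_{\rm r}$ are integers, so $1-\Pi\le L_{\rm r}^2$, and
\begin{equation}
1-F_{\max}\le\delta^2\langle L_{\rm s}^2\rangle=
\begin{cases}
\delta^2(d^2-1)/3 & \text{for }\Psi^{(1)},\\
\delta^2(d^2-1)/12 & \text{for }\Psi^{(2)}.
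\end{cases}
\end{equation}
A $5\%$ difference between the wavenumbers costs at most $0.003$ in fidelity for $\Psi^{(2)}$ with $d=7$.

\subsection{Limits of Restricted Designs}

We next quantify what is lost when either the medium or the target is restricted in the customary way.

\subsubsection{Longitudinal Profiles and Cascaded Crystals}

Let $\chi^{(2)}$ depend on $z$ alone, and let the pump have an arbitrary angular spectrum $\tilde E_{\rm p}$. We set $k_{\rm p}=2k$ in the diffraction of the pump. This is exact for birefringent phase matching and is the usual approximation for poled crystals. The state function is then
\begin{equation}\label{product}
\Phi=\tilde E_{\rm p}({\bf q}_{\rm c})\,\tilde\chi^{(2)}(\Delta_0+q_{\rm r}^2/2\mu),
\end{equation}
where $\Delta_0$ is the on-axis mismatch. It is a product of a centroid state and a relative state.

Equation~(\ref{Gcr}) shows that $G_n$ is maximally entangled across this division as well, with all Schmidt coefficients equal to one. Hence $|\langle G_n|\Phi\rangle|\le\|\Phi\|$, and
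\begin{equation}\label{longitudinal}
F\le1/d\quad\text{for }\Psi^{(1)},\qquad F\le4/d\quad\text{for }\Psi^{(2)}.
\end{equation}
The first bound is attained by choosing the two factors of Eq.~(\ref{product}) to be one term of Eq.~(\ref{Gcr}). The second follows from the triangle inequality and applies to every attainable state of the form of Eq.~(\ref{class}).

Now consider a cascade of $N_{\rm x}$ such crystals, each with its own pump, separated by homogeneous gaps that treat the signal and idler alike. Each crystal contributes one product term, so $\Phi$ has at most $N_{\rm x}$ Schmidt coefficients across the centroid--relative division. Their sum is at most $\sqrt{N_{\rm x}}\,\|\Phi\|$, and the bounds in Eq.~(\ref{longitudinal}) are multiplied by $N_{\rm x}$. Such a cascade needs at least $d$ crystals to emit $\Psi^{(1)}$. These bounds concern the stated targets, and do not exclude approximate maximal entanglement in other bases, such as that of separated pump spots.

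\subsubsection{Modes of Zero Radial Index}

A common target is the equal-weight superposition of the pairs $(\ell,-\ell)$ with $|\ell|\le n$, in which both photons occupy $p=0$ modes of the same Gaussian beam. For $\ell\ge0$ we expand $(a_+^\dagger b_-^\dagger)^\ell/\ell!$ using Eq.~(\ref{cr}) and keep the terms with equal powers of $r_+^\dagger$ and $r_-^\dagger$. This gives
\begin{equation}
\Pi\,|\ell,0\rangle_{\rm s}|0,\ell\rangle_{\rm i}
=2^{-\ell}\sum_{j=0}^\ell(-1)^j\binom{\ell}{j}|\ell-j,\ell-j\rangle_{\rm c}\,|j,j\rangle_{\rm r}.
\end{equation}
The squared norm of this vector is $B_\ell=4^{-\ell}\binom{2\ell}{\ell}$. The pair with opposite OAM has the same projection, while different values of $|\ell|$ give orthogonal projections.

The fidelity is therefore largest when the terms $\pm\ell$ have equal phases. Using $\sum_{\ell=0}^nB_\ell=(2n+1)B_n$, which follows by induction, we obtain from Eq.~(\ref{Fmax})
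\begin{equation}\label{pzero}
F_{\max}=\frac{1+4\sum_{\ell=1}^nB_\ell}{2n+1}
=\frac{4}{4^n}\binom{2n}{n}-\frac{3}{2n+1}.
\end{equation}
For $d=2n+1=3$, $5$, and $7$, this equals $1$, $9/10$, and $23/28$. For large $d$ it decays as $\sqrt{32/\pi d}$. No optimization of the pump or the hologram can exceed these values, so postselection is unavoidable for this target when $d\ge5$.

\section{Crystals of Finite Length}

The profile in Eq.~(\ref{crystal}) extends over all $z$. We now confine it to $|z|<L/2$. In this section $\Psi$ denotes either of the states in Eq.~(\ref{targets}).

\subsection{Nonradiating Terms}

Many sources emit the same state, because some sources emit nothing, as is well known in classical radiation theory \cite{Devaney}. It is shown in Appendix~\ref{app:source} that
\begin{equation}\label{nonrad}
{\cal R}^\dagger\left[e^{ih\vartheta(z)}\,{\cal R}\Psi\right]=0
\qquad\text{for every integer }h\ge n+1 .
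\end{equation}
Physically, such a source is phase matched to a negative mode order.

Let $Q(\eta)$ be a bounded analytic function in the unit disk, with real Taylor coefficients and $Q(0)=1$, and put
\begin{equation}
S_\infty=Q\!\left(e^{i(n+1)(\vartheta-\pi)}\right){\cal R}\Psi .
\end{equation}
The Taylor series of $Q$ converges in mean square on the unit circle. By Eq.~(\ref{nonrad}) only its constant term radiates, so $S_\infty$ emits exactly $\mu\Psi$. We are thus free to choose $Q$ so that $S_\infty$ is small outside the crystal.

\subsection{Fidelity and Pair Rate}

Let $S$ equal $S_\infty$ inside the crystal and vanish outside. The discarded region is $\pi-|\vartheta|<\varepsilon$, where
\begin{equation}
\varepsilon=2\arctan(2z_R/L)\le4z_R/L .
\end{equation}
The matched source is distributed along the axis according to (see Appendix~\ref{app:source})
\begin{equation}\label{density}
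dz\int d\bm\rho\,|{\cal R}\Psi|^2=\frac{\mu}{2\pi}\,(1+\gamma\sin\vartheta)\,d\vartheta ,
\end{equation}
with a constant $\gamma$. Since $|Q|$ is even in $\vartheta$, the sine term does not contribute to the discarded part. Equation~(\ref{stability}) then gives
\begin{equation}\label{tail}
1-F\le{\cal E}\equiv\frac{1}{2\pi}\int_{-\varepsilon}^{\varepsilon}d\varphi\,
\left|Q\!\left(e^{i(n+1)\varphi}\right)\right|^2 .
\end{equation}

Plain truncation corresponds to $Q=1$. It yields $1-F\le4z_R/\pi L$, independently of the dimension. With $\alpha=(n+1)\varepsilon$, the smooth apodization $Q=(1-\eta)^\kappa$, for a positive integer $\kappa$, improves this to
\begin{equation}\label{poly}
1-F\le\frac{\varepsilon}{\pi}\,\frac{\alpha^{2\kappa}}{2\kappa+1}.
\end{equation}

A much faster decay is possible with a prescribed bound $M>1$ on $|Q|$. Assume $L>4(n+1)z_R/\pi$, so that $\alpha<\pi$, and take
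\begin{equation}
Q(\eta)=\exp\left[-\frac{2\ln M}{\alpha}\sum_{j=1}^\infty\frac{\sin j\alpha}{j}\,\eta^j\right].
\end{equation}
This is a quenching function of the kind used in Carleman's formulas \cite{Aizenberg}. The indicator function of the arc $|\varphi|<\alpha$ has the Fourier series
\[
\frac{\alpha}{\pi}+\frac{2}{\pi}\sum_{j=1}^\infty\frac{\sin j\alpha}{j}\cos j\varphi .
\]
Consequently $|Q(e^{i\varphi})|$ equals $M^{1-\pi/\alpha}$ on that arc and $M$ on the rest of the circle. Substitution into Eq.~(\ref{tail}) gives
\begin{equation}\label{exponential}
1-F\le{\cal E}\le\frac{4z_R}{\pi L}\,M^{\,2-\pi L/[2(n+1)z_R]} .
\end{equation}

The peak value of $|S|$ is at most $M$ times that of the matched source, while $\|\Phi\|\ge\mu(1-\sqrt{\cal E})$. For the same peak value of $|\chi^{(2)}E_{\rm p}|$, the finite crystal therefore retains at least a fraction $(1-\sqrt{\cal E})^2/M^2$ of the rate of the unbounded matched crystal. {\it The infidelity falls exponentially with $L/(d\,z_R)$ at a fixed cost in rate.}

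\subsection{Bandwidth and Representative Parameters}\label{sec:band}

Let the signal be detuned by $\nu$ and the idler by $-\nu$. Keeping the group delay and neglecting the small change in diffraction, the source acquires a factor $e^{-iD\nu z}$, where $D$ is the difference of the inverse group velocities. We use $|e^{-iD\nu z}-1|\le|D\nu z|$ and $z^2\,d\vartheta\le2z_R\,dz$ in Eqs.~(\ref{stability}) and (\ref{density}). For $|Q|\le M$ this gives
\begin{equation}
\sqrt{1-F}\le\sqrt{\cal E}+M|D\nu|\sqrt{z_RL/\pi}.
\end{equation}
The spatial state is therefore preserved in a band $|\nu|\ll1/(M|D|\sqrt{z_RL})$.

As an illustration, take $k=7.3~\mu{\rm m}^{-1}$, $z_R=0.25$~mm, $L=10$~mm, and $n=3$, so that $\Psi^{(2)}$ has $d=7$. The beam radius is $8.3~\mu$m at the focus and $0.17$~mm at the crystal faces. The infidelity is at most $0.032$ for plain truncation and $1.7\times10^{-3}$ for $\kappa=1$ in Eq.~(\ref{poly}). For $M=2$ in Eq.~(\ref{exponential}) it is at most $2.4\times10^{-6}$.

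These numbers are values of the bounds within the model. In practice, nonparaxial corrections, the other Fourier orders of the grating, and fabrication errors will set a floor. Any departure of the source from its design, including a finite transverse size or a nonuniform pump, is controlled by Eq.~(\ref{stability}).

\section{Conclusion}

We have determined which spatial two-photon states can be generated by narrowband paraxial SPDC in a medium with arbitrary inhomogeneous nonlinearity. The only constraint is that the relative OAM vanish. The best fidelity with any target, and a profile that achieves it, follow from a single projection.

This constraint excludes the customary maximally entangled target of zero radial index for $d\ge5$, but it admits complete mode groups. A single curved and chirped grating, pumped by a plane wave, can therefore emit an exactly maximally entangled state of any dimension without selection of spatial modes. Media with purely longitudinal inhomogeneity reach these states with a fidelity of order $1/d$ at best. Nonradiating terms allow the design to be confined to a finite crystal with exponentially small error.

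The construction requires spectral filtering and three-dimensional poling. Whether the filtering can also be removed, and which maximally entangled states are attainable with nonzero total OAM, remain open.

\appendix

\section{The Source Function}\label{app:source}

In this Appendix we derive Eqs.~(\ref{RG}), (\ref{nonrad}), and (\ref{density}).

An LG mode of order $N$ propagates by rescaling with $w(z)/w_0$ and acquiring the phase
\[
\frac{kz\rho^2}{2(z^2+z_R^2)}-\frac{(N+1)\vartheta}{2}.
\]
Let $\Psi_N$ be a two-photon state in which the two mode orders sum to $N$. Multiplying the two propagation factors gives
\begin{equation}\label{prop}
({\cal R}\Psi_N)(\bm\rho,z)=\frac{w_0^2}{w^2(z)}\,
({\cal R}\Psi_N)\!\left(\frac{w_0\bm\rho}{w(z)},0\right)
\exp\left[\frac{ikz\rho^2}{z^2+z_R^2}-\frac{i(N+2)\vartheta}{2}\right].
\end{equation}
Moreover, ${\cal R}\Psi_N$ has parity $(-1)^N$ under $\bm\rho\to-\bm\rho$.

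\subsection{The Profile at the Focus}

In the dimensionless coordinate ${\bf X}=\sqrt2\,\bm\rho/w_0$, the mode $|p,p\rangle$ has the wave function
\[
(-1)^p\,\pi^{-1/2}L_p(|{\bf X}|^2)\,e^{-|{\bf X}|^2/2}.
\]
The centroid and relative coordinates are $({\bf X}_{\rm s}\pm{\bf X}_{\rm i})/\sqrt2$. When both photons are at $\bm\rho$, they equal $2\bm\rho/w_0$ and $0$, respectively.

We insert these values in Eq.~(\ref{Gcr}), use $L_p(0)=1$, and include the normalization factor $2/w_0^2$. The result is
\begin{equation}
({\cal R}G_n)(\bm\rho,0)=\frac{2}{\pi w_0^2}\,f_n\!\left(\frac{4\rho^2}{w_0^2}\right).
\end{equation}
Equation~(\ref{prop}) with $N=2n$ now gives Eq.~(\ref{RG}).

\subsection{Overlaps of Sources}

Take two states $\Psi_N$ and $\Psi'_{N'}$ of definite total order, and let $I$ be the transverse overlap of ${\cal R}\Psi'_{N'}$ and ${\cal R}\Psi_N$ at $z=0$. From Eq.~(\ref{prop}) and $w_0^2\,dz/w^2(z)=z_R\,d\vartheta/2$, we find
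\begin{equation}\label{overlap}
dz\int d\bm\rho\,({\cal R}\Psi'_{N'})^*\,{\cal R}\Psi_N
=\frac{z_RI}{2}\,e^{i(N'-N)\vartheta/2}\,d\vartheta .
\end{equation}

If $N'-N$ is odd, then $I=0$ by parity. If it is even, we multiply by $e^{ih\vartheta}$ and integrate over $-\pi<\vartheta<\pi$. The result vanishes unless $N'=N-2h$. The targets contain only $N\le2n$, so for $h\ge n+1$ this would require $N'<0$. Since the states of definite total order span the two-photon space, Eq.~(\ref{nonrad}) follows.

For $N'=N$ the right-hand side of Eq.~(\ref{overlap}) is uniform in $\vartheta$. For $\Psi^{(2)}$ there is also a cross term between $G_n$ and $iG_{n-1}$. Its overlap $I$ is purely imaginary because the $f_n$ are real, so this term is proportional to $\sin\vartheta$. The total integral is $\mu$ by Eq.~(\ref{isometry}), which proves Eq.~(\ref{density}).

\section{The Attainable Maximally Entangled States}\label{app:unique}

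Here we prove the statement following Eq.~(\ref{class}). Sufficiency follows from Eq.~(\ref{Gcr}), which holds for every waist, and from the fact that free propagation commutes with $\Pi$.

For necessity, write $\Psi_\ell=u_\ell\otimes v_\ell$ and suppose $\Pi\Psi=\Psi$. Then $L_{\rm r}\Psi=0$ in the sense of distributions. We read all equations below as identities between coefficients in the LG basis, so no smoothness is assumed. Since $(L_{\rm s}+L_{\rm i})\Psi=0$, Eq.~(\ref{Lr}) reduces to
\begin{equation}\label{recursion}
J_+\Psi_{\ell-2}+J_-\Psi_\ell=0\qquad\text{for all }\ell .
\end{equation}
The even and odd values of $\ell$ decouple. We consider one nonempty class and denote its largest value of $\ell$ by $n$.

\subsection{The Largest OAM Value}

Equation~(\ref{recursion}) gives $J_+\Psi_n=0$. Writing $\Psi_n=u\otimes v$, this reads
\begin{equation}
a_+^\dagger u\otimes b_+v=a_-u\otimes b_-^\dagger v .
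\end{equation}
Neither $a_+^\dagger u$ nor $b_-^\dagger v$ vanishes. There is therefore a number $\tau$, possibly zero, such that
\begin{equation}\label{tau}
a_-u=\tau\,a_+^\dagger u,\qquad b_+v=\tau\,b_-^\dagger v .
\end{equation}
For the coefficients $u_{j,m}$ of $u$, which have $j-m=n$, the first equation states that
\begin{equation}
\sqrt m\,u_{j,m}=\tau\sqrt j\,u_{j-1,m-1}\qquad(m\ge1).
\end{equation}
If $n<0$, the case $j=0$ gives $u_{0,|n|}=0$, and then all coefficients vanish. Hence $n\ge0$, and
\[
u_{n+m,m}=\tau^m\binom{n+m}{m}^{1/2}u_{n,0}.
\]
This is normalizable only if $|\tau|<1$. The coefficients of $v$ are determined in the same way.

Let $Z=X+iY$ be the dimensionless complex coordinate. Then $a_-=Z/2+\partial_{\bar Z}$ and $a_+^\dagger=Z/2-\partial_{\bar Z}$, and the solutions of Eq.~(\ref{tau}) are
\begin{equation}
u\propto Z^ne^{-g|Z|^2/2},\qquad v\propto\bar Z^ne^{-g|Z|^2/2},\qquad g=\frac{1-\tau}{1+\tau}.
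\end{equation}
Since ${\rm Re}\,g>0$, these are $p=0$ modes of one Gaussian beam with some waist and focal plane.

Equation~(\ref{Lr}) holds for any waist, and free propagation commutes with $L_{\rm s}$, $L_{\rm i}$, and $L_{\rm r}$. We may therefore use the LG basis of that beam without changing Eq.~(\ref{recursion}). In this basis $\Psi_n=\lambda\,|n,0\rangle|0,n\rangle$ with $\lambda\ne0$.

\subsection{Descent in OAM}

Suppose that $\Psi_{j-m}=\lambda\,|j,m\rangle|m,j\rangle$, with $j+m=n$ and $j\ge1$. Write the next term as $\Psi_{j-m-2}=u\otimes v$. Equations~(\ref{J}) and (\ref{recursion}) give
\begin{equation}\label{step}
a_+^\dagger u\otimes b_+v-a_-u\otimes b_-^\dagger v
=\lambda\sqrt{j(m+1)}\,\Big[\,|j,m+1\rangle|m,j-1\rangle-|j-1,m\rangle|m+1,j\rangle\Big].
\end{equation}
The right-hand side has rank two, so $u\otimes v\ne0$. When a tensor of rank two is written as a sum of two products, the first factors span the same space in every such expression, and so do the second factors. Thus $a_+^\dagger u$ is a combination of $|j,m+1\rangle$ and $|j-1,m\rangle$, and $b_-^\dagger v$ is a combination of $|m+1,j\rangle$ and $|m,j-1\rangle$. It follows that
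\begin{align}
u&=A\,|j-1,m+1\rangle+C\,|j-2,m\rangle,\\
v&=A'\,|m+1,j-1\rangle+C'\,|m,j-2\rangle,
\end{align}
where the terms in $C$ and $C'$ are absent if $j=1$.

Comparing the coefficients of $|j,m+1\rangle|m,j-1\rangle$ in Eq.~(\ref{step}) gives $AA'=\lambda$. Maximal entanglement requires $\|u\|\,\|v\|=|\lambda|$, which forces $C=C'=0$. Hence
\[
\Psi_{j-m-2}=\lambda\,|j-1,m+1\rangle|m+1,j-1\rangle .
\]
By induction, the terms with $-n\le\ell\le n$ in this class sum to $\lambda G_n$.

Any remaining terms in the class have $\ell<-n$. They satisfy Eq.~(\ref{recursion}) on their own, because $G_n$ does. We showed above that the largest OAM value of a nonzero solution of this form is nonnegative, so there are no such terms. This completes the proof.

\begin{thebibliography}{99}

\bibitem{Mair} A.~Mair, A.~Vaziri, G.~Weihs, and A.~Zeilinger, Nature {\bf 412}, 313 (2001).

\bibitem{Concentration} A.~Vaziri, J.-W.~Pan, T.~Jennewein, G.~Weihs, and A.~Zeilinger, Phys.\ Rev.\ Lett.\ {\bf 91}, 227902 (2003); A.~C.~Dada, J.~Leach, G.~S.~Buller, M.~J.~Padgett, and E.~Andersson, Nat.\ Phys.\ {\bf 7}, 677 (2011).

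\bibitem{DiGiuseppe} G.~Di~Giuseppe, M.~Atat\"ure, M.~D.~Shaw, A.~V.~Sergienko, B.~E.~A.~Saleh, and M.~C.~Teich, Phys.\ Rev.\ A {\bf 66}, 013801 (2002); arXiv:quant-ph/0112140.

\bibitem{Domain} A.~M.~Bra\'nczyk, A.~Fedrizzi, T.~M.~Stace, T.~C.~Ralph, and A.~G.~White, Opt.\ Express {\bf 19}, 55 (2011); F.~Graffitti, D.~Kundys, D.~T.~Reid, A.~M.~Bra\'nczyk, and A.~Fedrizzi, Quantum Sci.\ Technol.\ {\bf 2}, 035001 (2017).

\bibitem{Holograms} J.~P.~Torres, A.~Alexandrescu, S.~Carrasco, and L.~Torner, Opt.\ Lett.\ {\bf 29}, 376 (2004); S.~Trajtenberg-Mills {\it et al.}, Laser Photonics Rev.\ {\bf 14}, 1900321 (2020); O.~Yesharim {\it et al.}, Sci.\ Adv.\ {\bf 9}, eade7968 (2023).

\bibitem{ThreeD} T.~Xu {\it et al.}, Nat.\ Photonics {\bf 12}, 591 (2018); D.~Wei {\it et al.}, Nat.\ Photonics {\bf 12}, 596 (2018).

\bibitem{Kovlakov} E.~V.~Kovlakov, S.~S.~Straupe, and S.~P.~Kulik, Phys.\ Rev.\ A {\bf 98}, 060301(R) (2018).

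\bibitem{Bernecker24} R.~Bernecker, B.~Baghdasaryan, and S.~Fritzsche, arXiv:2407.09280 (2024); see also arXiv:2508.13638 (2025) by the same authors.

\bibitem{Rozenberg} E.~Rozenberg {\it et al.}, Optica {\bf 9}, 602 (2022); arXiv:2112.05934.

\bibitem{Karan} S.~Karan, R.~Prasad, and A.~K.~Jha, Phys.\ Rev.\ Applied {\bf 20}, 054027 (2023); arXiv:2203.14799.

\bibitem{Bernecker26} R.~Bernecker, B.~Baghdasaryan, F.~Steinlechner, and S.~Fritzsche, arXiv:2611.11395 (2026).

\bibitem{Strichartz} T.~Ozawa and Y.~Tsutsumi, Differential Integral Equations {\bf 11}, 201 (1998); D.~Hundertmark and V.~Zharnitsky, Int.\ Math.\ Res.\ Not.\ {\bf 2006}, 34080 (2006); D.~Foschi, J.\ Eur.\ Math.\ Soc.\ {\bf 9}, 739 (2007).

\bibitem{Feng} S.~Feng and P.~Kumar, arXiv:0805.1924 (2008).

\bibitem{Nienhuis} G.~Nienhuis and L.~Allen, Phys.\ Rev.\ A {\bf 48}, 656 (1993).

\bibitem{Jinushi} T.~Jinushi and H.~Kobayashi, arXiv:2609.38580 (2026).

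\bibitem{Miatto} F.~M.~Miatto, T.~Brougham, and A.~M.~Yao, Eur.\ Phys.\ J.\ D {\bf 66}, 183 (2012).

\bibitem{Gouy} R.~F.~Offer, A.~Daffurn, E.~Riis, P.~F.~Griffin, A.~S.~Arnold, and S.~Franke-Arnold, Phys.\ Rev.\ A {\bf 103}, L021502 (2021); B.~Baghdasaryan, C.~Sevilla-Guti\'errez, F.~Steinlechner, and S.~Fritzsche, Phys.\ Rev.\ A {\bf 106}, 063711 (2022).

\bibitem{Devaney} A.~J.~Devaney and E.~Wolf, Phys.\ Rev.\ D {\bf 8}, 1044 (1973).

\bibitem{Aizenberg} L.~Aizenberg, {\it Carleman's Formulas in Complex Analysis} (Kluwer, Dordrecht, 1993).

\end{thebibliography}

\end{document}
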